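\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Arithmeticity in $\mathrm{Sp}(2n)$ without transvections}
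\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 22E40; Secondary: 11F06, 20H05}
\keywords{Thin group, symplectic group, unipotent subgroup, Hilbert modular group}

\begin{abstract}
Bajpai--Dona--Nitsche showed that a Zariski-dense subgroup of $\Sp(2n,\Z)$ has finite index once it contains two commuting transvections with distinct directions. We prove that the transvections need not belong to the group: one real transvection in the Zariski closure of a non-cyclic unipotent subgroup is enough. We also replace transvections by square-zero unipotents of any rank. In particular, no thin subgroup contains a Hilbert modular group of degree at least two. We further show that for $n\geq 3$ the largest Hirsch length of a unipotent subgroup of a thin group is exactly $2n-3$, and we determine, up to finite index, all unipotent subgroups of thin groups in $\Sp(4,\Z)$.
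\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq2$, and let $\Omega$ be a non-degenerate symplectic form on $\Q^{2n}$ with integral values on $\Z^{2n}$. A Zariski-dense subgroup $\Gamma<\Sp_\Omega(\Z)$ is called \textit{arithmetic} if its index is finite, and \textit{thin} otherwise. This article is about deciding between the two from the unipotent elements of $\Gamma$. For a monodromy group these are often the only elements that one understands; see~\cite{Sa} for background.

Two kinds of criteria are known. The first asks for a lattice in a whole horospherical subgroup; see Raghunathan~\cite{Ra92}, Oh~\cite{Oh} and Benoist--Miquel~\cite{BM}. The second asks for a few transvections. Building on~\cite{Ve}, Singh and Venkataramana~\cite[Thm.~1.2]{SV} gave a criterion with three transvections, and Bajpai, Dona and Nitsche~\cite[Lemma~1]{BDN} deduced that two transvections with independent, $\Omega$-orthogonal directions suffice. They used this to answer a question of Katz on hypergeometric groups in $\Sp(6)$. The last two arithmetic hypergeometric groups in $\Sp(6)$ were recently found with the same lemma~\cite{RTTW}.

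All these criteria require $\Gamma$ to contain a transvection from the start. Our main result removes this requirement.

\begin{theorem}\label{thm:main}
For a Zariski-dense subgroup $\Gamma<\Sp_\Omega(\Z)$ the following are equivalent:
\begin{enumerate}
\item $\Gamma$ is arithmetic;
\item $\Gamma$ has a non-cyclic unipotent subgroup whose Zariski closure contains a real transvection;
\item $\Gamma$ has a unipotent subgroup whose Zariski closure contains three complex transvections with distinct directions;
\item for some $r\geq1$, the group $\Gamma$ contains an element $u$ such that $u-\one$ has square zero and rank $r$, and also a subgroup $\Z^{r+1}$ that fixes a Lagrangian subspace pointwise.
\end{enumerate}
\end{theorem}

The pair of transvections in~\cite{BDN} is a special case of (2), and of (4) with $r=1$. In (4) no relation between $u$ and the subgroup $\Z^{r+1}$ is assumed. None of the following can be relaxed: ``non-cyclic'' and ``real'' in (2), ``three'' in (3), and the number $r+1$ in (4) when $r\leq2$.

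The basic example for (2) and (3) comes from a number field $K$ of degree $d\leq n$. Embed $K^2$, with the form $\mathrm{Tr}_{K/\Q}\circ\det$, isometrically in $\Q^{2n}$, and let $\SL_2(K)$ act trivially on the orthogonal complement. A \textit{$K$-cusp group} is a subgroup of $\left(\begin{smallmatrix}1&K\\0&1\end{smallmatrix}\right)$ commensurable with $\left(\begin{smallmatrix}1&\cO_K\\0&1\end{smallmatrix}\right)$. Its non-trivial elements $u$ all have $\operatorname{rank}(u-\one)=d$.

\begin{theorem}\label{thm:hilbert}
Suppose that $K$ is neither $\Q$ nor imaginary quadratic. Then every Zariski-dense subgroup of $\Sp_\Omega(\Z)$ containing a $K$-cusp group is arithmetic. For the excluded fields this is false.
\end{theorem}

Nori asked when a Zariski-dense discrete group that contains a higher rank lattice of a smaller group must itself be a lattice. There are positive answers in~\cite{CV} and counterexamples in~\cite{DGK}. Theorem~\ref{thm:hilbert} gives a positive answer for the overgroups of $\SL_2(\cO_K)$ inside $\Sp_\Omega(\Z)$.

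Next, we find the exact size of a unipotent subgroup that forces arithmeticity. For comparison, a maximal unipotent subgroup has dimension $n^2$.

\begin{theorem}\label{thm:hirsch}
Let $n\geq3$. A Zariski-dense subgroup of $\Sp_\Omega(\Z)$ with a unipotent subgroup of Hirsch length at least $2n-2$ is arithmetic. There are thin groups with a unipotent subgroup of Hirsch length $2n-3$.
\end{theorem}

Finally, in $\Sp(4)$ the classification is complete.

\begin{theorem}\label{thm:sp4}
Let $n=2$. A unipotent subgroup of $\Sp_\Omega(\Z)$ has a finite-index subgroup contained in a thin group if and only if it is cyclic, or is a $K$-cusp group with $K$ imaginary quadratic.
\end{theorem}

For $n\geq3$ we do not obtain such a complete list, and we do not know the best replacement for $r+1$ in Theorem~\ref{thm:main}(4) when $r\geq3$.

\section{The arithmeticity criterion}

Since we argue by induction on the dimension, we do not fix a basis. Let $(E,\Omega)$ be a symplectic $\Q$-vector space of dimension $2n\geq2$, and let $G=\Sp(E)$. Throughout this section $\Gamma<G(\Q)$ is Zariski-dense and preserves a lattice in $E$. It is arithmetic if it has finite index in the stabilizer of that lattice. Varieties are identified with their complex points, and \textit{generic} means lying in a suitable non-empty Zariski-open set. We use the following two results.

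\begin{theorem}[Bajpai--Dona--Nitsche {\cite[Lemma~1]{BDN}}]\label{thm:bdn}
If $\Gamma$ contains two transvections whose directions are linearly independent and $\Omega$-orthogonal, then $\Gamma$ is arithmetic.
\end{theorem}

\begin{theorem}[{\cite[\S16]{BMS}}, see also {\cite[Ch.~IX]{Ma}}]\label{thm:bms}
If $n\geq2$ and $\Gamma$ is arithmetic, then $H^1(\Gamma,E)=0$ and $[\Gamma,\Gamma]$ has finite index in $\Gamma$.
\end{theorem}

We identify $X\in\fsp(E)$ with the quadratic form $q_X(x)=\Omega(Xx,x)$. The elements of rank one are the multiples of $\tau_x=x\,\Omega(x,\cdot)$. For an isotropic subspace $W$ we put
\[
\fs_W=\{X\in\fsp(E)\mid XE\subset W\}\cong\Sym^2W .
\]
The elements of $\fs_W$ kill $W^\perp$. If $W$ is Lagrangian, then $\one+\fs_W$ is its pointwise stabilizer. If $u\in G$ and $Y=u-\one$ has square zero, then $YE$ is isotropic and $Y\in\fs_{YE}$.

A \textit{$\Gamma$-algebra} is the rational Lie algebra $\fv\subset\fsp(E)$ of the Zariski closure of a unipotent subgroup of $\Gamma$. The dimension of $\fv$ is the Hirsch length of this subgroup, and $\exp L\subset\Gamma$ for some lattice $L\subset\fv$; see~\cite[Ch.~II]{Ra72}. Subalgebras of $\Gamma$-algebras are $\Gamma$-algebras. We call $\fv$ \textit{free} if some vector of $E$ is killed by no non-zero element of $\fv$; a generic vector then has the same property. By Engel's theorem $\fv E$ lies in a hyperplane. Hence
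\begin{equation}\label{eq:nonfree}
\fv\text{ is not free if }\dim\fv\geq2n,\text{ or if }\fv\subset\fs_W\text{ and }\dim\fv>\dim W.
\end{equation}

We begin with the case in which $\Gamma$ does contain a transvection.

\begin{lemma}\label{lem:rational}
If a $\Gamma$-algebra $\fv$ of dimension at least $2$ contains an element of rank one, then $\Gamma$ is arithmetic.
\end{lemma}

\begin{proof}
Let $\tau_v\in\fv$. As $\fv$ is nilpotent, some $X\in\fv\setminus\Q\tau_v$ commutes with $\tau_v$. Then $Xv=0$ and $XE\not\subset\Q v$. We may assume that $u=e^X$ and $T=\one+\lambda\tau_v$ lie in $\Gamma$, with $\lambda\neq0$. By Zariski density there is $w\in\Gamma v$ with $c=\Omega(v,w)\neq0$ and $Xw\notin\Q v$.

The function $k\mapsto\Omega(w,u^kw)$ is a rational polynomial without constant term. So $\Omega(w,u^kw)=j\lambda c^2$ for some integers $k\geq1$ and $j$. The vector
\[
w'=T^ju^kw=u^kw+j\lambda c\,v
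\]
is then orthogonal to $w$. It differs from $w$, because $Xw\notin\Q v$ implies $(u^k-\one)w\notin\Q v$. As $\Omega(v,w')=c$, it is not proportional to $w$ either. Both vectors are directions of conjugates of $T$, so Theorem~\ref{thm:bdn} applies.
\end{proof}

For a subspace $M\subset E$ we put $M_0=M\cap M^\perp$, $\overline M=M/M_0$ and
\[
P_M=\{g\in G\mid (g-\one)E\subset M\}.
\]
Let $R_M$ be the kernel of $P_M\to\Sp(\overline M)$. A decomposition $M=M_1\oplus M_0$ gives $P_M=\Sp(M_1)\ltimes R_M$. The group $R_M$ is unipotent and contains the central subgroup $C_M=\one+\fs_{M_0}$ of $P_M$, with $R_M/C_M\cong\overline M\otimes M_0$. The Lie bracket of $a\otimes f$ and $b\otimes f$ is $2\Omega(a,b)\tau_f$. The next lemma lifts arithmeticity from $\overline M$ to $E$; part (a) is close in spirit to~\cite[Thm.~1.2]{SV}.

\begin{lemma}\label{lem:lift}
Let $\Lambda<\Gamma\cap P_M$ have Zariski-dense image $\overline\Lambda$ in $\Sp(\overline M)$, where $\overline M\neq0$. Then $\Gamma$ is arithmetic in each of the following cases:
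\begin{itemize}
\item[(a)] $\Lambda\cap R_M\not\subset C_M$;
\item[(b)] $\dim\overline M\geq4$ and $\overline\Lambda$ is arithmetic.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The $\Gamma$-algebra of $\Lambda\cap R_M$ has non-zero image in $\overline M\otimes M_0$. This image is invariant under $\overline\Lambda$, hence under $\Sp(\overline M)$, so it contains $\overline M\otimes f$ for some $f\neq0$. The $\Gamma$-algebra therefore has dimension at least $2$ and contains $\tau_f$, and Lemma~\ref{lem:rational} applies.

(b) By (a) we may assume that $\Lambda\cap R_M\subset C_M$. The image of $\Lambda$ in $P_M/C_M$ is then the graph of a cocycle $\overline\Lambda\to\overline M\otimes M_0$, which is a coboundary by Theorem~\ref{thm:bms}. So $\Lambda\subset\Sp(M_1)\times C_M$ for a suitable choice of $M_1$. Then $[\Lambda,\Lambda]$ lies in $\Sp(M_1)$, where it is arithmetic, again by Theorem~\ref{thm:bms}. It therefore contains two transvections as in Theorem~\ref{thm:bdn}.
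\end{proof}

The stabilizer $G_e$ of a vector $e\neq0$ is the group $P_M$ for $M=e^\perp$, and here $\overline M=e^\perp/\Q e$. We say that \textit{$\Gamma$ is large at $e\in E$} if there is an irreducible subvariety $\cS\subset G_e$, invariant under conjugation by $G_e$, such that $\one\in\cS\neq\{\one\}$ and $\Gamma\cap\cS$ is Zariski-dense in $\cS$.

\begin{lemma}\label{lem:large}
Let $\fv$ be a $\Gamma$-algebra of dimension at least $2$ that kills $e$, and let $\Gamma$ be large at $e$. If $\Gamma$ is not arithmetic, then $\Gamma\cap G_e$ has Zariski-dense image in $\Sp(e^\perp/\Q e)$, and $\fv$ maps injectively to $\fsp(e^\perp/\Q e)$.
\end{lemma}

\begin{proof}
Let $M=e^\perp$. Suppose that $\cS\subset R_M$. Then the Zariski closure of $\Gamma\cap R_M$ contains a non-trivial closed normal subgroup of the Heisenberg group $R_M$, and hence its center $C_M$. So $\fv+\Q\tau_e$ is a $\Gamma$-algebra, against Lemma~\ref{lem:rational}.

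Thus the image of $\cS$ generates a non-trivial connected normal subgroup of $\Sp(\overline M)$, that is, the whole group. This proves the first claim. A non-zero element of $\fv$ acting trivially on $\overline M$ is excluded by Lemma~\ref{lem:rational} if it is a multiple of $\tau_e$, and by Lemma~\ref{lem:lift}(a) if it is not.
\end{proof}

We can now run the induction.

\begin{proposition}\label{pr:nonfree}
If some $\Gamma$-algebra $\fv$ is not free, then $n\geq2$ and $\Gamma$ is arithmetic.
\end{proposition}

\begin{proof}
Algebras of dimension at most $1$ are free. So $\dim\fv\geq2$, and hence $n\geq2$. Choose $e\neq0$ killed by $\fv$. For $g\in G$ let $\fv_g$ be the space of elements of $\Ad(g)\fv_\C$ that kill $e$. It is never zero, since the map $X\mapsto Xx$ on $\fv_\C$ fails to be injective for all rational, hence for all complex, vectors $x$.

The $\fv_g$ form a vector bundle over the open set $\cU\subset G$ where their dimension is minimal. Let $\cS$ be the Zariski closure of $\bigcup_{g\in\cU}\exp\fv_g$. It is irreducible, and it is invariant under conjugation by $G_e$ because $\fv_{pg}=\Ad(p)\fv_g$ for $p\in G_e$. If $\gamma\in\Gamma\cap\cU$, then $\fv_\gamma$ is the complexification of a $\Gamma$-algebra. Such $\gamma$ are dense in $\cU$, so $\Gamma\cap\cS$ is dense in $\cS$. Thus $\Gamma$ is large at $e$.

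Suppose that $\Gamma$ is not arithmetic. By Lemma~\ref{lem:large}, the image of $\Gamma\cap G_e$ in $\Sp(e^\perp/\Q e)$ is Zariski-dense and $\fv$ injects into $\fsp(e^\perp/\Q e)$. Every vector of $e^\perp$ is killed by a non-zero element of $\fv$, so the image of $\fv$ is not free. By induction $2n-2\geq4$ and the image of $\Gamma\cap G_e$ is arithmetic. This contradicts Lemma~\ref{lem:lift}(b).
\end{proof}

Combining Lemma~\ref{lem:large}, Proposition~\ref{pr:nonfree} and Lemma~\ref{lem:lift}(b) in the same way gives the form in which we shall use these results.

\begin{lemma}\label{lem:step}
Let $\fv$ be a $\Gamma$-algebra of dimension at least $2$ that kills $e$, and let $\Gamma$ be large at $e$. If $\dim\fv\geq2n-2$, or if $\fv\subset\fs_W$ with $e\in W$ and $\dim\fv\geq\dim W$, then $\Gamma$ is arithmetic.
\end{lemma}

\begin{proof}
Otherwise the image of $\Gamma\cap G_e$ is Zariski-dense and $\fv$ injects into $\fsp(e^\perp/\Q e)$. The image of $\fv$ is not free by~\eqref{eq:nonfree}; in the second case it lies in $\fs_{W/\Q e}$. Proposition~\ref{pr:nonfree} and Lemma~\ref{lem:lift}(b) give a contradiction.
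\end{proof}

A square-zero element of rank $r$ lets us pass to a symplectic space of dimension $2r$.

\begin{lemma}\label{lem:reduce}
Let $\fv\subset\fs_W$ be a $\Gamma$-algebra of dimension at least $2$. Let $\one+Y\in\Gamma$, where $Y$ has square zero and rank $r\geq1$, and assume that $\fv$ has an element of rank at least $r$. For generic $\gamma\in\Gamma$ put
\[
W'=\gamma YE,\qquad M=W+W',\qquad
\Lambda=\langle\Gamma\cap(\one+\fv),\ \gamma(\one+Y)\gamma^{-1}\rangle<P_M .
\]
Then $\dim\overline M=2r$, the image $\overline W$ of $W$ is Lagrangian in $\overline M$, and $\Lambda$ has Zariski-dense image in $\Sp(\overline M)$.
\end{lemma}

\begin{proof}
Let $F=YE_\C$. Take independent $X,X'\in\fv$ with $\operatorname{rank}X\geq r$. For $g\in G$ let $a,a'$ be the restrictions of $q_X\circ g$ and $q_{X'}\circ g$ to $F$.

The radical of $q_X$ contains a Lagrangian. On a complementary Lagrangian $q_X$ has rank at least $r$, so $a$ is non-degenerate for generic $g$. If $r\geq2$, then $a,a'$ are also independent for generic $g$. Indeed, otherwise $q_X,q_{X'}$ would be dependent on every isotropic plane, so $q_X(y)q_{X'}-q_{X'}(y)q_X$ would vanish on $y^\perp$. A generic hyperplane would then be a component of a member of a fixed pencil of quadrics, which is impossible in dimension $2n\geq4$.

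If $a$ is non-degenerate, then $gF\cap W^\perp=0$. For $M=W+gF$ we get $M_0=W\cap(gF)^\perp$, and $g$ identifies $\overline M=\overline W\oplus gF$ with $F^*\oplus F$. Under this identification $X,X'$ act by $a,a'\colon F\to F^*$, and $\Ad(g)Y$ acts by the non-degenerate tensor $Y\in\Sym^2F$. It remains to show that $a,a',Y$ generate the Lie algebra $\fsp(F^*\oplus F)$. This is a Zariski-open condition, so we need only one complex $g$ that satisfies it. Multiplying $g$ on the right by the stabilizer of $F$ amounts to keeping $a,a'$ and replacing $Y$ by an arbitrary non-degenerate tensor.

The case $r=1$ is clear, so let $r\geq2$. As $a'$ is not a multiple of $a$, it does not vanish on all $a$-orthonormal pairs. Since $\mathrm{SO}_r(\C)$ is irreducible, there is an $a$-orthonormal basis $f_1,\dots,f_r$ with $a'(f_i,f_j)\neq0$ for all $i\neq j$. Take $Y$ diagonal in this basis, with distinct non-zero entries. By Vandermonde's determinant, $a$ and $Y$ generate the sum $\fsl_2^r$ of the algebras $\fsp(E_i)$, where $E_i=\langle f_i^*,f_i\rangle$. Now
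\[
\fsp(F^*\oplus F)=\fsl_2^r\oplus\bigoplus_{i<j}E_i\otimes E_j .
\]
The $\fsl_2^r$-modules $E_i\otimes E_j$ are irreducible and pairwise non-isomorphic, and $a'$ has a non-zero component in each of them. So $a,a',Y$ generate everything.
\end{proof}

By~\eqref{eq:nonfree}, an algebra $\fv\subset\fs_W$ with $\dim\fv>\dim W$ forces arithmeticity. Cusp groups are a borderline case, with $\dim\fv=\dim W$. Let $K$ be a number field of degree $d$, and let $x\in E\otimes K$ be a vector whose $d$ conjugates $x_\sigma$ are independent and pairwise orthogonal. They span a rational isotropic subspace $W$. We say that the algebra consisting of the elements
\[
X_a=\sum_\sigma\sigma(a)\tau_{x_\sigma}\in\fs_W\qquad(a\in K)
\]
has \textit{type $K$}. The formulas $\pi(y)=\Omega(x,y)$ and $\iota(b)=\sum_\sigma\sigma(b)x_\sigma$ define isomorphisms $\pi\colon E/W^\perp\to K$ and $\iota\colon K\to W$, and
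\[
X_ay=\iota(a\pi(y)),\qquad\Omega(\iota(b),y)=\mathrm{Tr}_{K/\Q}(b\pi(y)).
\]
So the algebras of type $K$ are exactly the Lie algebras of $K$-cusp groups.

In the next proof we produce elements that fix a vector by moving it around a triangle. Units serve to clear a denominator, much as in Vaserstein's work on $\SL_2$~\cite{Va}.

\begin{proposition}\label{pr:units}
If $\cO_K^\times$ is infinite and some $\Gamma$-algebra $\fv$ has type $K$, then $\Gamma$ is arithmetic.
\end{proposition}

\begin{proof}
We have $d\geq2$. Apply Lemma~\ref{lem:reduce} with $Y\in\fv$, so that $r=d$ and $M=W\oplus W'$ is non-degenerate. By Lemma~\ref{lem:lift}(b) we may replace $E$ by $M$. Thus we assume that $W$ is Lagrangian. Fix a non-zero $e\in W$. By Lemma~\ref{lem:step} it suffices to prove that $\Gamma$ is large at $e$.

For $g=(g_1,g_2,g_3)\in G^3$ put $W_i=g_iW_\C$, $\pi_i=\pi g_i^{-1}$, $\iota_i=g_i\iota$, and
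\[
u_i(a)=g_i(\one+X_a)g_i^{-1}\colon\ y\longmapsto y+\iota_i(a\pi_i(y))\qquad(a\in K\otimes\C).
\]
Let $\cU\subset G^3$ be the non-empty open set where the $W_i$ are pairwise transverse and the $\pi_i(e)$ are invertible. For $g\in\cU$ and $t\in(K\otimes\C)^\times$ there are unique $w_i\in W_i$ with
\[
\pi_2(w_1)=(t-1)\pi_2(e),\qquad w_1+w_2+w_3=0 .
\]
Define
\[
a_1=\frac{\iota_1^{-1}(w_1)}{\pi_1(e)},\qquad
a_2=\frac{\iota_2^{-1}(w_2)}{t\,\pi_2(e)},\qquad
a_3=\frac{\iota_3^{-1}(w_3)}{\pi_3(e)} .
\]
Since $\pi_2(e+w_1)=t\pi_2(e)$ and $\pi_3(e-w_3)=\pi_3(e)$, the maps $u_1(a_1)$, $u_2(a_2)$, $u_3(a_3)$ successively send
\[
e\longmapsto e+w_1\longmapsto e+w_1+w_2=e-w_3\longmapsto e .
\]
So $\varphi(g,t)=u_3(a_3)u_2(a_2)u_1(a_1)$ is a regular map with values in $G_e$. It satisfies $\varphi(g,1)=\one$ and $\varphi(pg,t)=p\varphi(g,t)p^{-1}$ for $p\in G_e$. Let $\cT$ be the identity component of the Zariski closure of $\cO_K^\times$ in $(K\otimes\C)^\times$, and let $\cS$ be the closure of $\varphi(\cU\times\cT)$. Then $\cS$ is irreducible, contains $\one$, and is invariant under conjugation by $G_e$.

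Let $g\in\Gamma^3\cap\cU$. Choose $N\geq1$ with $\one+X_a\in\Gamma$ for all $a\in N\cO_K$. For $t\in K^\times$ the elements $a_1$, $ta_2$, $a_3$ are $\Q$-linear functions of $t-1$. Hence, if $t$ is a \emph{unit} congruent to $1$ modulo a sufficiently divisible integer, all three $a_i$ lie in $N\cO_K$, and $\varphi(g,t)\in\Gamma$. The units of this kind that lie in $\cT$ have finite index in $\cO_K^\times$, so they are dense in $\cT$. It follows that $\Gamma\cap\cS$ is dense in $\cS$.

Finally, take such a unit $t\neq1$. Then $w_1\neq0$, and $w_2\neq0$ by transversality, so $a_1,a_2\in K^\times$. If $\varphi(g,t)=\one$, then $u_1(a_1)z=u_2(-a_2)z$ for all $z\in W_3$. This gives $\iota_1(a_1\pi_1(z))\in W_1\cap W_2=0$, so $z\in W_1$, which is false for $z\neq0$. Thus $\cS\neq\{\one\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{(1) $\Rightarrow$ (2), (3), (4).}
For a rational Lagrangian $W$, the space $\fs_W$ is a $\Gamma$-algebra. It has dimension at least $3$ and contains $\tau_x$ for every $x\in W$. This gives all three conditions, with $r=1$.

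\textbf{(4) $\Rightarrow$ (1).}
We have a $\Gamma$-algebra $\fv\subset\fs_W$ with $\dim\fv>r$, and $Y=u-\one$ has rank $r$. If all elements of $\fv$ have rank less than $r$, we replace $Y$ by a non-zero one with $\one+Y\in\Gamma$, and decrease $r$. By Proposition~\ref{pr:nonfree} we may assume that $\fv$ is free. Choose $\gamma$ as in Lemma~\ref{lem:reduce}, and such that $W'$ contains a vector killed by no non-zero element of $\fv$.

Suppose that a non-zero $X\in\fv$ acts trivially on $\overline M$. As $\fs_{M_0}$ kills $W'$, we have $X\notin\fs_{M_0}$, and Lemma~\ref{lem:lift}(a) applies. If there is no such $X$, the image of $\fv$ lies in $\fs_{\overline W}$ and has dimension greater than $r=\dim\overline W$. By~\eqref{eq:nonfree} and Proposition~\ref{pr:nonfree}, we have $r\geq2$ and the image of $\Lambda$ is arithmetic. Then Lemma~\ref{lem:lift}(b) applies.

\textbf{(2) or (3) $\Rightarrow$ (1).}
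Let $\fv$ be the $\Gamma$-algebra of the given subgroup; its dimension is at least $2$. Let $\mathcal L$ be the set of lines $\C x\subset E_\C$ with $\tau_x\in\fv_\C$. Any two of them are orthogonal, since otherwise $\fv_\C$ would contain $\fsl_2$. By Lemma~\ref{lem:rational} we may assume that none of them is rational. The set $\mathcal L$ is stable under $\operatorname{Aut}(\C)$. So its lines span a rational isotropic subspace $W$, and the corresponding $\tau_x$ span the complexification of a $\Gamma$-algebra $\fv_0\subset\fs_W$.

Choose a basis $x_1,\dots,x_m$ of $W_\C$ on lines of $\mathcal L$. If $\mathcal L$ contains a further line $\C x$, then $\tau_x$ is not a combination of the $\tau_{x_i}$. In that case $\dim\fv_0>\dim W$, and we conclude by~\eqref{eq:nonfree} and Proposition~\ref{pr:nonfree}.

Otherwise $\mathcal L$ is a finite set of independent lines. Each Galois orbit in $\mathcal L$ gives a subalgebra of $\fv_0$ of type $K$, where $K\neq\Q$ is the field of definition of one of its lines. If some such $K$ has infinitely many units, Proposition~\ref{pr:units} applies. If not, all these fields are imaginary quadratic. Then no line of $\mathcal L$ is real, so we are in case (3) and there are at least two orbits. Hence $\fv_0$ has dimension at least $4$ and contains an element of rank $2$, so (4) holds with $r=2$.
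\end{proof}

\section{Applications and sharpness of the criterion}

The thin examples all come from the classical ping-pong argument.

\begin{proposition}\label{pr:thin}
Let $H<\Sp_\Omega$ be a connected semisimple $\Q$-subgroup of real rank one, and let $V$ be the unipotent radical of a proper parabolic $\Q$-subgroup of $H$. Then a finite-index subgroup of $V\cap\Sp_\Omega(\Z)$ lies in a thin group.
\end{proposition}

\begin{proof}
Let $F\subset E$ be the highest weight space of a maximal split torus in the given parabolic subgroup. It is isotropic, say of dimension $j$. Let $u\to\infty$ in $V(\R)$. In the boundary of the rank one symmetric space of $H(\R)$, the attracting and repelling points of $u$ both tend to the point fixed by $V$. By the Cartan decomposition, $\wedge^ju/\|\wedge^ju\|$ therefore accumulates only at operators of rank one with image $\wedge^jF$ and kernel $(\wedge^jF)^\perp$.

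Choose $g_1=\one,g_2,\dots,g_m\in G(\Q)$, with $m\geq2$, such that $\Omega$ pairs $g_iF$ and $g_kF$ non-degenerately for $i\neq k$, and such that the Lie algebras of the groups $V_i=g_iVg_i^{-1}$ span $\fsp(E)$. Let $\Delta_i$ be the principal congruence subgroup of level $N$ in $V_i$. For large $N$, every non-trivial element of $\Delta_i$ maps fixed small neighborhoods of the points $\wedge^jg_kF\in\mathbb P(\wedge^jE_\R)$, $k\neq i$, into such a neighborhood of $\wedge^jg_iF$. So the $\Delta_i$ generate their free product. This group is Zariski-dense and has infinite abelianization, so it is thin by Theorem~\ref{thm:bms}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hilbert}]
The first statement is Proposition~\ref{pr:units}, by Dirichlet's unit theorem. The second is Proposition~\ref{pr:thin} for $H(\Q)=\SL_2(K)$.
\end{proof}

These two exceptional cusp groups also prove the sharpness claims made after Theorem~\ref{thm:main}. For $K=\Q$ we get a cyclic group of transvections. For $K$ imaginary quadratic we get a group $\Z^2$ of square-zero unipotents of rank $2$, whose Zariski closure contains transvections in two non-real directions.

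\begin{proof}[Proof of Theorem~\ref{thm:sp4}]
The listed groups occur by Proposition~\ref{pr:thin}; for cyclic groups, $H$ is given by the Jacobson--Morozov theorem.

Conversely, let $\Gamma$ be thin and let $\fv$ be a $\Gamma$-algebra of dimension at least $2$. By Theorem~\ref{thm:main}, $\fv_\R$ has no element of rank one. Choose a rational Lagrangian $W$ preserved by $\fv$. Then $\fv\cap\fs_W$ has codimension at most $1$ in $\fv$, so it is non-zero. An element of $\fv\setminus\fs_W$ would act on $\fs_W\cong\Sym^2W$ as a single Jordan block, with kernel spanned by an element of rank one. That element would lie in the invariant subspace $\fv\cap\fs_W$. Hence $\fv\subset\fs_W$.

The discriminant on $\Sym^2W$ is an indefinite ternary form, and it has no real zero on $\fv_\R\setminus\{0\}$. So $\dim\fv=2$, and $\fv_\C$ is spanned by two elements of rank one that are conjugate over an imaginary quadratic field $K$. Thus $\fv$ has type $K$.
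\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hirsch}]
For the examples, identify $E$ with $\Q(i)^n$ and $\Omega$ with the imaginary part of $h=|z_1|^2+\dots+|z_{n-1}|^2-|z_n|^2$. Proposition~\ref{pr:thin} applies to $H=\mathrm{SU}(h)$, where $V$ is a Heisenberg group of dimension $2n-3$.

For the first statement, we pass to a subalgebra and obtain a $\Gamma$-algebra $\fv$ of dimension exactly $2n-2$. Let $V=\exp\fv_\C$. By Lemma~\ref{lem:rational} and Proposition~\ref{pr:nonfree} we may assume that $\fv$ is free and has no element of rank one. Let $Z\neq0$ be central in $\fv$. In the last non-zero space of the sequence $ZE,Z^2E,\dots$ choose a vector $e\neq0$ killed by $\fv$. By Lemma~\ref{lem:step} it suffices to show that $\Gamma$ is large at $e$.

The functions $\ell=\Omega(e,\cdot)$ and $q=q_Z$ are $V$-invariant. They are algebraically independent, as $Z$ is not a multiple of $\tau_e$. Orbits of unipotent groups on affine varieties are closed, and a generic $V$-orbit has codimension $2$. Therefore
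\begin{equation}\label{eq:orbit}
\parbox{0.8\textwidth}{for generic $x$, the orbit $Vx$ is the only irreducible component through $x$ of the level set of $(\ell,q)$.}
\end{equation}

\textit{Step 1: $Z^3=0$, and $Z$ has Jordan blocks of both odd and even size.}
In $\fsp(E)$, blocks of a given odd size occur an even number of times. If $Z$ has rank $2$, its blocks thus have sizes $(2,2,1,\dots,1)$, and the claim holds since $n\geq3$. So let $\operatorname{rank}Z\geq3$.

Fix a generic $x$ and put $\mu=q(x)/\ell(x)^2$. The form $q-\mu\ell^2$ has rank at least $3$, so it is irreducible, and the cone over $Vx$ is dense in its zero set. Hence
\begin{equation}\label{eq:forms}
\text{if $X\in\fsp(E_\C)$ and $q_X$ is constant on $Vx$, then }X\in\C Z+\C\tau_e .
\end{equation}
The derivative of $q_X$ along $X'$ is $-q_{[X',X]}$, so this applies to every $X$ that commutes with $\fv$. As $\tau_e\notin\fv$, the center of $\fv$ is $\Q Z$. Since $\fv$ is nilpotent, there are $Y\in\fv$ and a linear form $\psi\neq0$ with $[X,Y]=\psi(X)Z$ for all $X\in\fv$.

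Suppose that $Z^3\neq0$. By~\eqref{eq:forms} we have $Z^3=\alpha Z+\beta\tau_e$. Then $Z^4=\alpha Z^2$, so $\alpha=0$ and $\beta\neq0$. The element $Y'=\beta Y-\mu YZ^2$ lies in $\fsp(E_\C)$ and satisfies
\[
[X,Y']=\psi(X)\,\beta\,(Z-\mu\tau_e)\qquad(X\in\fv).
\]
The quadratic form of the right-hand side vanishes on $Vx$, so $q_{Y'}$ is constant on $Vx$. By~\eqref{eq:forms}, $Y'$ commutes with $\fv$. This contradicts the last display.

Suppose next that all blocks of $Z$ have the same parity. Take an $\fsl_2$-triple $(Z,h_0,Z^-)$. The centralizer $\fc$ of $Z$ is graded by $h_0$ in even degrees $0,2,4,\dots$, and $\fc_0$ commutes with $Z^-$. The linear form $\tr(Z^-\,\cdot\,)$ vanishes outside degree $2$ and on $[\fc_0,\fc_2]$, hence on $[\fc,\fc]$. It does not vanish at $Z$. This contradicts $Z\in[\fv,\fv]\subset[\fc,\fc]$.

\textit{Step 2: two generic conjugates of $V$ have orbits through $e$ that share an affine space of positive dimension.}
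Let $Z$ have $2a$, $b$, $c$ blocks of size $3$, $2$, $1$, so that $2n=6a+2b+c$. Put $U=\ker Z$ if $a=0$, and $U=\ker Z^2$ if $a>0$. In both cases $U$ is coisotropic and $U\subset e^\perp$. For generic $g=(g_1,g_2)\in G^2$ let
\[
V_i=g_iVg_i^{-1},\quad Z_i=\Ad(g_i)Z,\quad q_i=q_{Z_i},\quad B=g_1U\cap g_2U ,
\]
and
\[
A_g=\{z\in e+B\mid q_1(z)=q_1(e),\ q_2(z)=q_2(e)\}.
\]
If $a=0$, then $c>0$ by Step~1. The two equations hold automatically, and $A_g=e+B$ has dimension $c$.

If $a>0$, then $b>0$ by Step~1, and $\dim B=2a+2b+c\geq4$. The space $U_0=\ker Z+ZE$ lies in the radical of $q|_U$. So $D=g_1U_0\cap g_2U_0$ lies in the radicals of $q_1|_B$ and $q_2|_B$. We claim that the linear forms $\Omega(Z_1e,\cdot)$ and $\Omega(Z_2e,\cdot)$ are independent on $D$. Indeed, $U_0^\perp=\ker Z\cap ZE$, so for generic $g$ the spaces $I_i=g_iU_0^\perp+\C Z_ie$ are isotropic, have dimension $2a+b+1\leq n$, and do not lie in $e^\perp$. By Witt's theorem, $G_e$ is transitive on such spaces. Replacing $g_2$ by $pg_2$ with $p\in G_e$, we can thus achieve $I_1\cap I_2=0$, and then this holds generically. As $D^\perp=g_1U_0^\perp+g_2U_0^\perp$, the claim follows.

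Choose a plane $D'\subset D$ on which these two forms are independent, and write $B=B'\oplus D'$. For $y\in B'$ and $y'\in D'$, the equations for $e+y+y'$ to lie in $A_g$ read
\[
2\Omega(Z_ie,y')=-2\Omega(Z_ie,y)-q_i(y)\qquad(i=1,2).
\]
They determine $y'$ as a polynomial function of $y$.

In both cases $A_g$ is the image of an affine space of positive dimension under a polynomial embedding that sends $0$ to $e$. If $g$ is rational, the embedding can be taken to have rational coefficients. By~\eqref{eq:orbit} we have $A_g\subset V_1e\cap V_2e$.

\textit{Step 3: $\Gamma$ is large at $e$.}
Since $V$ acts freely on a dense open set, Rosenlicht's cross-section theorem~\cite[Thm.~10]{Ro} gives a non-empty $V$-stable open set $E^\circ\subset E_\C$ and a $V$-equivariant morphism $s\colon E^\circ\to V$ defined over $\Q$. Let $\cU\subset G^2$ be the open set where the conditions of Step~2 hold, where $g_i^{-1}e\in E^\circ$, and where $V_1\cap V_2=\{\one\}$. The last condition is generic, because $V$ lies in a maximal unipotent subgroup. The set $\cU$ is stable under $G_e$.

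The $A_g$ form a smooth family over $\cU$ with irreducible fibers. For $z\in A_g$, the unique $u_i\in V_i$ with $u_ie=z$ is
\[
u_i=g_i\,s(g_i^{-1}z)\,s(g_i^{-1}e)^{-1}g_i^{-1}.
\]
So $\varphi(g,z)=u_2^{-1}u_1$ is a regular map from this family to $G_e$, with $\varphi(pg,pz)=p\varphi(g,z)p^{-1}$ for $p\in G_e$. We have $\varphi(g,z)=\one$ exactly when $z=e$. Let $\cS$ be the closure of the image of $\varphi$.

If $g\in\Gamma^2\cap\cU$, then in the parametrization of $A_g$ the elements $\log u_i$ are rational polynomials without constant term. Hence $u_1,u_2\in\Gamma$ whenever the parameters are sufficiently divisible integers. Such points are Zariski-dense in $A_g$, and such $g$ are Zariski-dense in $\cU$. So $\Gamma\cap\cS$ is dense in $\cS$, and $\Gamma$ is large at $e$.
\end{proof}

\end{document}
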